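\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}

\title{A short convergence proof for iterated filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterated filtering computes maximum likelihood estimates for partially
observed Markov processes by repeatedly running a particle filter with
randomly perturbed parameters. We give a short, self-contained proof of the
convergence theorem of Ionides, Bhadra, Atchad\'e and King (2011). The Monte
Carlo analysis reduces to one elementary lemma: for $J$ particles, a bias of
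order $1/J$ together with Gaussian tails on the scale $J^{-1/2}$ is preserved
by sampling and by smooth maps. One continuous derivative of the likelihood
suffices. The argument also reveals a gap in the original theorem. The
algorithm inverts an empirical variance which can degenerate, and we show by
example that the statement as printed is false. We prove it under the original
rate conditions on the event that no degeneracy occurs, and with probability
one under either of two mild growth conditions on $J$. These cover all
polynomial schedules and are sharp up to a factor $\log J$.
\end{abstract}

\section{Introduction}

A partially observed Markov process (POMP) model describes a dynamic system
that is seen only through noisy measurements [Capp\'e, Moulines and Ryd\'en
(2005)]. Its likelihood is seldom available in closed form, and often the
dynamics can only be simulated. \emph{Iterated filtering} [Ionides, Bret\'o and
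King (2006)] was designed for this situation and has been used, for instance,
to fit models of cholera transmission [King et al.\ (2008)]. The algorithm lets
the parameter follow a small random walk, filters the enlarged model, and turns
the movement of the filtering means into a gradient step.

Convergence of the particle implementation to the maximum likelihood estimate
is the main result, Theorem~5, of Ionides, Bhadra, Atchad\'e and King (2011),
hereafter IBAK. Their proof combines an expansion of posterior moments, the mean
square bound of Crisan and Doucet (2002) with its constants traced through the
recursion, a bias bound obtained from the unnormalized filter [Del Moral and
Jacod (2001)], two further Taylor expansions, and a theorem of Kushner and Clark
(1978). We know of no other proof. Doucet, Jacob and Rubenthaler (2015) derived
the gradient approximation from Stein's lemma, but for Gaussian perturbations
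and under stronger smoothness assumptions. Other work concerns different updates
[Nguyen and Ionides (2017); Nguyen (2018)] or a different algorithm of the same
name [Ionides et al.\ (2015); Chen et al.\ (2024)].

Our proof rests on the observation that the gradient estimate is built from two
operations only: averaging conditionally independent draws, and applying a
smooth function. Section~\ref{sec:iis} isolates a notion of accuracy that both
operations preserve, and tries it out on iterated importance sampling.
Section~\ref{sec:if} then treats iterated filtering. No result about particle
filters or stochastic approximation is quoted. The external tools are
Hoeffding's inequality, martingale convergence, the Borel--Cantelli lemmas and
the Arzel\`a--Ascoli theorem.

Theorem~5 of IBAK cannot be proved exactly as printed. First, its statement
omits the bound (A5) on the weights, which its proof uses and which we assume.
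Second, it is false even with (A5). The update involves the inverse of an
\emph{empirical} prediction variance. The proof of their Theorem~4 controls this
inverse by noting that the \emph{exact} variance is nondegenerate, which is not
enough, because resampling can collapse the particles to a point.
Appendix~\ref{app:example} gives a counterexample. Our main result,
Theorem~\ref{th:main}, contains what their argument yields when the inverse is
under control. It also gives their unconditional conclusion whenever the number
of particles at iteration $m$ grows faster than $\log m$, and thus for the
schedules they propose. The counterexample shows that this growth rate is close
to necessary.

\section{Iterated importance sampling}\label{sec:iis}

Consider a latent variable $X$ with density $f_X(x;\theta)$, a measurement
density $f_{Y|X}(y\mid x;\theta)$ and fixed data $y^*$. Let $\ell(\theta)$,
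$\theta\in\R^p$, be the log likelihood and $\hat\theta$ its maximizer. The
perturbed model draws a random vector $U$ and then generates $(X,Y)$ with
parameter $\theta+\tau U$. Our conditions carry the same labels as in IBAK,
although (A2) and (A4) are weaker here.
\begin{itemize}
\item[(A1)] $\E U=0$ and $|U|\le b$ for a fixed constant $b$.
\item[(A2)] $\ell$ is continuously differentiable.
\end{itemize}

Throughout, $\theta$ ranges over an arbitrary compact set $K$. The letter $C$,
the symbol $O(\cdot)$ and the word \emph{bounded} refer to nonrandom constants
that may depend on $K$ and on the model, but not on $\theta\in K$, on the
perturbation scales or on the sample size $J$. The perturbation scales are taken
below a threshold which may depend on $K$. A prime denotes transposition, and
$\Var\xi=\E|\xi-\E\xi|^2$. Put
\[
\omega=\tau+\sup\{|\nabla\ell(\theta+u)-\nabla\ell(\theta)|:
\theta\in K,\ |u|\le b\tau\}.
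\]
Then $\omega\to0$ as $\tau\to0$, and $\omega=O(\tau)$ if $\ell$ has locally
bounded second derivatives.

\begin{lemma}\label{lem:tilt}
Assume \textup{(A1)} and \textup{(A2)}. The law of $U$ given $Y=y^*$ has density
$1+\tau U'\nabla\ell(\theta)+O(\tau\omega)$ with respect to the unconditional
law of $U$.
\end{lemma}

\begin{proof}
The density is $W/\E W$, where $W=\exp\{\ell(\theta+\tau U)-\ell(\theta)\}$. By
the mean value theorem $W=1+\tau U'\nabla\ell(\theta)+O(\tau\omega)$, and so
$\E W=1+O(\tau\omega)$.
\end{proof}

Let $\xi$ be a bounded random vector and $x$ a bounded nonrandom vector, both
allowed to depend on $\theta$, $J$ and the perturbation scales. We write
$\xi\approx x$ if
\begin{equation}\label{eq:approx}
|\E\xi-x|\le C/J
\qquad\text{and}\qquad
\Prob(|\xi-x|>t)\le Ce^{-Jt^2/C}\quad\text{for all }t>0.
\end{equation}
Integrating the tail bound gives $\E|\xi-x|^2\le C/J$. By a union bound, the
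relation holds for a vector as soon as it holds for each coordinate.

\begin{lemma}\label{lem:rules}\leavevmode
\begin{itemize}
\item[\textup{(i)}] Let $\bar\xi$ be the average of $J$ bounded random vectors
that are independent given a $\sigma$-field $\mathcal F$. If
$\E[\bar\xi\mid\mathcal F]\approx x$, then $\bar\xi\approx x$.
\item[\textup{(ii)}] Let $F$ be a fixed twice continuously differentiable
function on an open set, and let $\xi\approx x$ with $x$ confined to a compact
subset of that set. If $\eta$ is bounded and, for some fixed $\delta>0$, equals
$F(\xi)$ whenever $|\xi-x|\le\delta$, then $\eta\approx F(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The vectors $\bar\xi$ and $\E[\bar\xi\mid\mathcal F]$ have the same mean. By
the inequality of Hoeffding (1963), an average of $J$ independent variables in
$[-B,B]$ deviates from its mean by more than $t$ with probability at most
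$2e^{-Jt^2/(2B^2)}$. Apply this, given $\mathcal F$, to each coordinate of
$\bar\xi$, and use the triangle inequality.

(ii) Decrease $\delta$ so that the closed $\delta$-neighborhood of the compact
set lies in the domain of $F$. With $\dot F$ the derivative of $F$, we have
\[
|\eta-F(x)-\dot F(x)(\xi-x)|\le C|\xi-x|^2.
\]
This is Taylor's theorem when $|\xi-x|\le\delta$, and it holds otherwise because
the left-hand side is bounded. Taking expectations gives the bias bound. Since
$\xi-x$ is bounded, we also have $|\eta-F(x)|\le C|\xi-x|$, which gives the tail
bound.
\end{proof}

The simplest use of these lemmas is as follows. Let $U$ have a fixed law with
positive definite covariance $\Sigma$. Draw $J$ independent copies $(X_j,U_j)$
from the perturbed model, set $w_j=f_{Y|X}(y^*\mid X_j;\theta+\tau U_j)$, and
let
\[
D=\tau^{-1}\Sigma^{-1}\,\frac{\sum_j w_jU_j}{\sum_j w_j},
\]
with $D=0$ if all weights vanish. Iterated importance sampling is the recursion
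\begin{equation}\label{eq:rec}
\hat\theta_{m+1}=\hat\theta_m+a_mD_m,
\end{equation}
where $D_m$ is computed from fresh random numbers with $\theta=\hat\theta_m$,
$\tau=\tau_m$ and $J=J_m$. The tuning sequences are positive and satisfy
\begin{equation}\label{eq:rates}
\tau_m\to0,\quad J_m\tau_m\to\infty,\quad a_m\to0,\quad
\sum_m a_m=\infty,\quad \sum_m\frac{a_m^2}{J_m\tau_m^2}<\infty.
\end{equation}
In the remaining conditions, a \emph{trajectory} is a solution of
$d\zeta/dt=\nabla\ell(\zeta)$ for $t\ge0$.
\begin{itemize}
\item[(A3)] $f_{Y|X}(y^*\mid x;\theta)$ is bounded uniformly in $x$ and locally
uniformly in $\theta$.
\item[(B1)] For each $\varepsilon>0$ there is a $\delta>0$ such that every
trajectory starting within $\delta$ of $\hat\theta$ stays within $\varepsilon$
of $\hat\theta$ and tends to $\hat\theta$.
\item[(B2)] Almost surely, $\{\hat\theta_m\}$ is bounded and returns infinitely
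often to a compact set from which every trajectory tends to $\hat\theta$.
\end{itemize}

\begin{theorem}\label{th:iis}
Under \textup{(A1)--(A3)}, \textup{(B1)}, \textup{(B2)} and \eqref{eq:rates},
iterated importance sampling converges to $\hat\theta$ almost surely.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:rules}(i) gives
$J^{-1}\sum_j(w_jU_j,w_j)\approx(\E w_1U_1,\E w_1)$, and
$\E w_1=\E e^{\ell(\theta+\tau U)}\ge1/C$. Hence
$\tau D\approx\Sigma^{-1}\E[U\mid Y=y^*]$ by Lemma~\ref{lem:rules}(ii). The
right-hand side is $\tau\nabla\ell(\theta)+O(\tau\omega)$ by
Lemma~\ref{lem:tilt}. So $D$ estimates $\nabla\ell(\theta)$ with bias
$O(\omega+1/(J\tau))$ and variance $O(1/(J\tau^2))$, and Theorem~\ref{th:sa} of
Appendix~\ref{app:sa} applies with $D_m^*=D_m$.
\end{proof}

\section{Iterated filtering for POMP models}\label{sec:if}

A POMP model consists of an initial density $f_{X_0}$, transition densities
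$f_{X_n|X_{n-1}}$ and measurement densities $f_{Y_n|X_n}$, $1\le n\le N$, all
depending on $\theta\in\R^p$. The data $y^*_{1:N}$ are fixed. Let
$\bar\ell_n(\vartheta_0,\dots,\vartheta_n)$ be the log likelihood of $y^*_{1:n}$
when the densities at time $i$ use the parameter $\vartheta_i$, with
$\bar\ell_0=0$. Put $\ell_n(\theta)=\bar\ell_n(\theta,\dots,\theta)$ and
$\ell=\ell_N$.
\begin{itemize}
\item[(A4)] Each $\bar\ell_n$ is continuously differentiable.
\item[(A5)] Each $f_{Y_n|X_n}(y_n^*\mid x;\theta)$ is bounded uniformly in $x$
and locally uniformly in $\theta$.
\end{itemize}

Let $Z_0,\dots,Z_N$ be independent draws from a compactly supported density
$\kappa$ with mean zero and covariance $\Sigma$. Since $\kappa$ is a density,
$\Sigma$ is positive definite. The perturbed model has two scales, $\tau$ and
$\sigma$. At time $n$ it uses the parameter $\theta+\tau U_n$, where
\[
U_n=Z_0+\rho(Z_1+\dots+Z_n),\qquad \rho=\sigma/\tau.
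\]
We take both $\tau$ and $\rho$ small. In particular $U_{0:N}$ satisfies (A1),
and $\omega$ now denotes the largest of the quantities associated with
$\bar\ell_1,\dots,\bar\ell_N$. Let $\mu_n=\E[U_n\mid y^*_{1:n}]$, so that
$\mu_0=0$, and let $v_n$ be the covariance matrix of $U_n$ given $y^*_{1:n-1}$.
The filtering means and prediction variances of IBAK are $\theta+\tau\mu_n$ and
$\tau^2v_n$, and their gradient approximation is
\[
\bar D=\tau^{-1}\sum_{n=1}^N v_n^{-1}(\mu_n-\mu_{n-1}).
\]

\begin{theorem}\label{th:exact}
Assume \textup{(A4)}. Then $v_n=\Sigma+O(\tau+\rho^2)$, and both
$\tau^{-1}\Sigma^{-1}\mu_N$ and $\bar D$ equal
$\nabla\ell(\theta)+O(\omega+\rho^2)$.
\end{theorem}

\begin{proof}
Let $g_{n,i}$ be the gradient of $\bar\ell_n$ in $\vartheta_i$ at
$(\theta,\dots,\theta)$, so that $\sum_{i=0}^ng_{n,i}=\nabla\ell_n(\theta)$. By
Lemma~\ref{lem:tilt}, conditioning on $y^*_{1:n}$ multiplies the law of
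$U_{0:N}$ by $1+\tau\sum_{i=0}^nU_i'g_{n,i}+O(\tau\omega)$. Since $\E U_n=0$ and
$\E U_nU_i'=(1+i\rho^2)\Sigma$ for $i\le n$,
\[
\mu_n=\tau\Sigma\nabla\ell_n(\theta)+O(\tau\omega+\tau\rho^2).
\]
In particular $\mu_n=O(\tau)$. Conditioning changes the first two moments of
each $U_n$ by $O(\tau)$, so $v_n=\Sigma+O(\tau+\rho^2)$ and
$v_n^{-1}=\Sigma^{-1}+O(\tau+\rho^2)$. Replacing $v_n^{-1}$ by $\Sigma^{-1}$
therefore changes $\bar D$ by $O(\tau+\rho^2)$, and the sum then telescopes to
$\tau^{-1}\Sigma^{-1}\mu_N$.
\end{proof}

With locally bounded second derivatives the error is
$O(\tau+\sigma^2/\tau^2)$, which is Theorem~3 of IBAK. (Their condition (A4)
displays only the diagonal blocks of the Hessian of $\bar\ell_n$, but their
proof uses the whole Hessian. Either reading implies our (A4), which is all we
need below.)

Next we describe the particle filter. The pair $(X_n,U_n)$ is a Markov chain;
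call its kernel $Q_n$. Its weight function is
$w_n(x,u)=f_{Y_n|X_n}(y_n^*\mid x;\theta+\tau u)$. All values of $u$ that occur
lie in a fixed ball, so $w_n$ is bounded by (A5). The filter starts from $J$
independent copies of $(X_0,U_0)$ and repeats two steps for $n=1,\dots,N$.
\begin{enumerate}
\item \emph{Prediction.} Move each filter particle independently by $Q_n$.
\item \emph{Resampling.} Draw $J$ new filter particles independently from the
prediction particles, with probabilities proportional to $w_n$ (uniformly, if
all weights vanish).
\end{enumerate}
Write $U^P_{n,j}$ and $U^F_{n,j}$ for the $u$-components of the prediction and
filter particles, and set
\[
\tilde\mu_n=\frac1J\sum_jU^F_{n,j},\qquad
\tilde v_n=\frac1{J-1}\sum_j(U^P_{n,j}-\tilde\mu_{n-1})
(U^P_{n,j}-\tilde\mu_{n-1})',
\]
\begin{equation}\label{eq:D}
D=\tau^{-1}\sum_{n=1}^N\tilde v_n^{-1}(\tilde\mu_n-\tilde\mu_{n-1}).
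\end{equation}
We take $J\ge\max(2,p)$, so that each $\tilde v_n$ is almost surely invertible.
Nothing below changes if one prefers $\tilde\mu_0=0$. For a fixed $L\ge1$, on
which constants may depend, let $D^{(L)}=D\,\ind\{\tau|D|\le L\}$.

\begin{theorem}\label{th:mc}
Assume \textup{(A4)} and \textup{(A5)}. Then $\Prob(\tau|D|>1)\le Ce^{-J/C}$ and
$\tau D^{(L)}\approx\tau\bar D$. Consequently,
\begin{equation}\label{eq:biasvar}
|\E D^{(L)}-\nabla\ell(\theta)|\le C\Bigl(\omega+\rho^2+\frac1{J\tau}\Bigr),
\qquad
\Var D^{(L)}\le\frac C{J\tau^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\pi^P_n$ and $\pi^F_n$ be the laws of $(X_n,U_n)$ given $y^*_{1:n-1}$ and
$y^*_{1:n}$, and let $\tilde\pi^P_n$ and $\tilde\pi^F_n$ be the empirical
measures of the particles. We claim that
\begin{equation}\label{eq:filter}
\tilde\pi^P_n(\phi)\approx\pi^P_n(\phi)
\qquad\text{and}\qquad
\tilde\pi^F_n(\phi)\approx\pi^F_n(\phi)
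\end{equation}
for every bounded $\phi$, which may depend on $(\theta,\tau,\sigma)$. For
$\tilde\pi_0^F$ this is Lemma~\ref{lem:rules}(i), and we proceed by induction.

Given the filter particles at time $n-1$, the mean of $\tilde\pi^P_n(\phi)$ is
$\tilde\pi^F_{n-1}(Q_n\phi)\approx\pi^F_{n-1}(Q_n\phi)=\pi^P_n(\phi)$. So
Lemma~\ref{lem:rules}(i) gives the first relation. Given the prediction
particles, the mean of $\tilde\pi^F_n(\phi)$ is bounded, and it equals
$\tilde\pi^P_n(w_n\phi)/\tilde\pi^P_n(w_n)$ when the denominator is positive. By
Bayes' formula, $\pi^F_n(\phi)=\pi^P_n(w_n\phi)/\pi^P_n(w_n)$. Here
$\pi_n^P(w_n)=\E e^{\bar\ell_n}/\E e^{\bar\ell_{n-1}}\ge1/C$, because the log
likelihoods are continuous and are evaluated at the bounded parameters
$\theta+\tau U_i$. Lemma~\ref{lem:rules}(ii) for the quotient map, followed by
Lemma~\ref{lem:rules}(i), gives the second relation.

Now let $\xi$ list the number $1/J$ and the integrals of $u$ and $uu'$ under all
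the empirical measures. Let $x$ list $0$ and the corresponding exact integrals.
Clearly $1/J\approx0$, so $\xi\approx x$ by \eqref{eq:filter}. Multiplying out
the product in $\tilde v_n$, and writing $J/(J-1)=1/(1-1/J)$, shows that
$\tau D=F(\xi)$ for a fixed rational function $F$. At $x$, the expression for
$\tilde v_n$ becomes $v_n$, because $\pi_n^P(u)=\mu_{n-1}$. Hence
$F(x)=\tau\bar D$.

By Theorem~\ref{th:exact}, for small $\tau$ and $\rho$ we have
$v_n\succeq\Sigma/2$ and $|F(x)|\le1/2$. Thus $x$ stays in a compact set near
which $F$ is smooth, and there is a fixed $\delta>0$ such that
$|\xi-x|\le\delta$ implies $\tau|D|\le1$. The probability bound follows from
\eqref{eq:approx} with $t=\delta$. Moreover, $\eta=\tau D^{(L)}$ is bounded and
equals $F(\xi)$ when $|\xi-x|\le\delta$, so $\tau D^{(L)}\approx\tau\bar D$ by
Lemma~\ref{lem:rules}(ii). Dividing by $\tau$ and using Theorem~\ref{th:exact}
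gives \eqref{eq:biasvar}.
\end{proof}

Iterated filtering is the recursion \eqref{eq:rec}, where $D_m$ is now given by
\eqref{eq:D} with $(\theta,\tau,\sigma,J)=(\hat\theta_m,\tau_m,\sigma_m,J_m)$.
This is exactly the recursion of IBAK, with no truncation.

\begin{theorem}\label{th:main}
Assume \textup{(A4)}, \textup{(A5)}, \textup{(B1)}, \textup{(B2)},
\eqref{eq:rates} and $\sigma_m/\tau_m\to0$. Then $\hat\theta_m\to\hat\theta$
almost surely on the event $H=\{\sup_m\tau_m|D_m|<\infty\}$. Moreover,
$\hat\theta_m\to\hat\theta$ with probability one under either of the following
conditions:
\begin{itemize}
\item[\textup{(C1)}] $\sum_me^{-cJ_m}<\infty$ for every $c>0$, as is the case if
$J_m/\log m\to\infty$;
\item[\textup{(C2)}] $\kappa$ is bounded and $\log(\tau_m/\sigma_m)=o(J_m)$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:biasvar} and \eqref{eq:rates}, Theorem~\ref{th:sa} applies with
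$D_m^*=D_m^{(L)}$. It gives almost sure convergence on the event
$\{\sup_m\tau_m|D_m|\le L\}$, and $H$ is the union of these events over integers
$L$.

For each integer $r$ and all large $m$, Theorem~\ref{th:mc} gives
$\Prob(|\hat\theta_m|\le r,\ \tau_m|D_m|>1)\le Ce^{-J_m/C}$. Under (C1), the
Borel--Cantelli lemma and the boundedness in (B2) then give $\Prob(H)=1$.

Under (C2), Proposition~\ref{prop:moment} shows that \eqref{eq:biasvar} holds
for $D$ itself, and Theorem~\ref{th:sa} applies with $D_m^*=D_m$.
\end{proof}

The event $H$ occurs whenever the inverses $\tilde v_n^{-1}$ stay bounded along
the iterations, which is the property taken for granted in the original proof.
The schedules $J_m=m^{\delta+1/2}$ suggested by IBAK satisfy (C1), and (C2) is
needed only for slower growth. One may also keep every schedule allowed by IBAK
and safeguard the algorithm instead, by skipping the update when
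$\tau_m|D_m|>1$. The first two sentences of the proof then give convergence with
probability one, without (C1) or (C2).

\section{Discussion}

The saving comes from Lemma~\ref{lem:rules}(ii). It asks that a statistic be
bounded and be smooth near its target, and it ignores how the statistic is
formed elsewhere. Normalizing the weights and inverting the prediction variances
thus become the same step. Since bias and fluctuation travel together through
the induction, there is no need for the unnormalized filter, for separate
variance and bias theorems, or for explicit constants.

The ingredients are classical. Lemma~\ref{lem:tilt} and the telescoping in
Theorem~\ref{th:exact} are the idea of IBAK, shortened by expanding the
posterior density once in place of each moment. Lemma~\ref{lem:rules}(ii) is a
form of the delta method for moments of bounded statistics [Cram\'er (1946),
Section~27.7]. Induction over the steps of the filter is the method of Crisan
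and Doucet (2002). It has been used for exponential bounds, by way of a
Hoeffding inequality for ratios [Douc et al.\ (2011)], and for bias bounds
[e.g., Jasra, Maama and Ombao (2023)]. So \eqref{eq:filter} is not new as a
result. Our contribution is to let one closure property carry the whole analysis
of the update, and to identify and repair the gap.

Like IBAK, we keep $N$ fixed, use multinomial resampling and assume the
stability condition (B2). The counterexample uses an irregular schedule and does
not suggest that the algorithm misbehaves as it is ordinarily run.

\appendix
\section{Appendix: Stochastic approximation and degenerate prediction variances}

Section~\ref{app:sa} completes the proof of Theorem~\ref{th:main} apart from
case (C2), which is settled in Section~\ref{app:moment}.
Section~\ref{app:example} is not used in the proof.

\subsection{A stochastic approximation theorem}\label{app:sa}

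The following result and its proof are those of Kushner and Clark (1978),
adapted to allow finitely many exceptional steps.

\begin{theorem}\label{th:sa}
Let $\ell$ be continuously differentiable. For each $m$, let $D_m(\theta)$ and
$D_m^*(\theta)$ be computed from the same random numbers, drawn independently
for different $m$, and let
$\hat\theta_{m+1}=\hat\theta_m+a_mD_m(\hat\theta_m)$. Assume \textup{(B1)},
\textup{(B2)} and, for every $r>0$, the following:
\begin{itemize}
\item[\textup{(B3)}] $a_m>0$, $a_m\to0$ and $\sum_ma_m=\infty$;
\item[\textup{(B4)}]
$\sum_{m\ge m_r}a_m^2\sup_{|\theta|\le r}\Var D_m^*(\theta)<\infty$ for some
$m_r$;
\item[\textup{(B5)}]
$\sup_{|\theta|\le r}|\E D_m^*(\theta)-\nabla\ell(\theta)|\to0$.
\end{itemize}
Then $\hat\theta_m\to\hat\theta$ almost surely on the event that
$D_m(\hat\theta_m)=D_m^*(\hat\theta_m)$ for all large $m$.
\end{theorem}

\begin{proof}
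Let $h_m(\theta)=\E D_m^*(\theta)$. For each integer $r$, the series
\[
\sum_{m\ge m_r}a_m\ind\{|\hat\theta_m|\le r\}
\{D_m^*(\hat\theta_m)-h_m(\hat\theta_m)\}
\]
is an $L^2$-bounded martingale by (B4), and so converges almost surely. Fix an
outcome in the stated event for which (B2) holds and all these series converge.
Taking $r\ge\sup_m|\hat\theta_m|$ and using (B5), we can write
\[
\hat\theta_{m+1}-\hat\theta_m=a_m\{\nabla\ell(\hat\theta_m)+o(1)\}+c_m,
\qquad\text{with }\sum_mc_m\text{ convergent}.
\]
Put $t_m=a_1+\dots+a_{m-1}$ and $z(t)=\hat\theta_m$ for $t_m\le t<t_{m+1}$.
Summing the last display shows that, as $m\to\infty$,
\[
z(t_m+t)=\hat\theta_m+\int_0^t\nabla\ell(z(t_m+s))\,ds+o(1)
\]
uniformly for $t$ in bounded intervals. The integrals are uniformly Lipschitz in
$t$. By the Arzel\`a--Ascoli theorem, every sequence of indices tending to
infinity has a subsequence along which $z(t_m+\cdot)$ converges locally
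uniformly to a trajectory $\zeta$.

Apply this first to the returns to the compact set in (B2). The limit $\zeta$
tends to $\hat\theta$, so $\liminf_m|\hat\theta_m-\hat\theta|=0$. Now suppose
that $\limsup_m|\hat\theta_m-\hat\theta|>2\varepsilon>0$, and choose
$\delta<\varepsilon$ as in (B1). By considering the last visit to the
$\delta$-ball before an exit from the $2\varepsilon$-ball, we find indices
$m_k<n_k$, with $m_k\to\infty$, such that
\[
|\hat\theta_{m_k}-\hat\theta|\le\delta,\qquad
|\hat\theta_{n_k}-\hat\theta|>2\varepsilon,\qquad
|\hat\theta_m-\hat\theta|>\delta\quad\text{for }m_k<m\le n_k.
\]
Pass to a subsequence along which $z(t_{m_k}+\cdot)\to\zeta$. By (B1), $\zeta$
stays within $\varepsilon$ of $\hat\theta$, which forces
$t_{n_k}-t_{m_k}\to\infty$. But then $|\zeta(t)-\hat\theta|\ge\delta$ for every
$t>0$, whereas (B1) says that $\zeta(t)\to\hat\theta$.
\end{proof}

\subsection{Removing the truncation}\label{app:moment}

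The next result recovers the conclusions of Theorem~4 of IBAK under (C2). It
uses the usual net argument for a smallest singular value [e.g., Rudelson and
Vershynin (2009)].

\begin{proposition}\label{prop:moment}
Assume \textup{(A4)}, \textup{(A5)} and \textup{(C2)}, with $\tau_m\to0$,
$\sigma_m/\tau_m\to0$ and $J_m\to\infty$. Then, for large $m$, the bounds
\eqref{eq:biasvar} hold with $D$ in place of $D^{(L)}$.
\end{proposition}

\begin{proof}
Let $J\ge p+9$, and let $\lambda$ be the least eigenvalue of $\tilde v_n$. The
vectors $d_j=U^P_{n,j}-\tilde\mu_{n-1}$ are bounded. Given the filter particles
at time $n-1$, they are independent translates of $\rho Z_n$.

Let $0<s\le1$, and fix an $s$-net of the unit sphere with at most $(3/s)^p$
points. If $J\lambda\le s^2$, then some unit vector $e$ has $|e'd_j|\le s$ for
all $j$, and so some $e$ in the net has $|e'd_j|\le Cs$ for all $j$. For fixed
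$e$ and $j$ this has conditional probability at most $Cs/\rho$, because $\kappa$
is bounded and compactly supported. Using only $j\le p+9$, we obtain
$\Prob(J\lambda\le s^2)\le Cs^9\rho^{-p-9}$, and hence
$\E(J\lambda)^{-4}\le C\rho^{-p-9}$.

The increments $\tilde\mu_n-\tilde\mu_{n-1}$ are bounded, so
$\E|\tau D|^4\le CJ^4\rho^{-p-9}$. By the Cauchy--Schwarz inequality and
Theorem~\ref{th:mc},
\[
\E|\tau D-\tau D^{(1)}|^2\le CJ^2\rho^{-(p+9)/2}e^{-J/C}.
\]
Under (C2) this is at most $J^{-2}$ for large $m$, so \eqref{eq:biasvar} passes
from $D^{(1)}$ to $D$.
\end{proof}

\subsection{A counterexample to the unrestricted statement}\label{app:example}

\begin{proposition}\label{prop:example}
There are a smooth model, a bounded $\kappa$ and tuning sequences for which
\textup{(A4)}, \textup{(A5)}, \textup{(B1)}, \textup{(B2)}, \eqref{eq:rates} and
$\sigma_m/\tau_m\to0$ all hold, yet $\{\hat\theta_m\}$ almost surely fails to
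converge. In this example, $\log m$ and $\log(\tau_m/\sigma_m)$ are both
$O(J_m\log J_m)$.
\end{proposition}

\begin{proof}
Take $p=1$, $N=2$ and a one-point state space. Let $Y_1$ and $Y_2$ be
independent normal variables with mean $\theta$ and variance $2$, and let
$y^*=(0,0)$. Then $\nabla\ell(\theta)=-\theta$, every trajectory tends to
$\hat\theta=0$, and (A4), (A5) and (B1) hold. Let $\kappa$ be uniform on
$[-2,-1]\cup[1,2]$, and let $a_m=m^{-3/4}$.

Call $m$ \emph{special} if $m=k^4$ for an integer $k\ge16$. For such $m$, let
$J_m$ be the largest integer $J$ with $J^{2J}\le k$, and put
$\tau_m=J_m^{-1/2}$ and $\sigma_m=a_m=k^{-3}$. For the other $m$, choose
inductively $\tau_m\le1/m$, $\sigma_m=\tau_m^2$ and
$J_m\ge\max(2,\tau_m^{-2})$ so that
\begin{equation}\label{eq:ordinary}
\Prob(|D_m+\hat\theta_m|>1)\le m^{-2}.
\end{equation}
This is possible because the law of $\hat\theta_m$ is fixed by the earlier
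choices. Take a compact set containing $\hat\theta_m$ with probability at least
$1-m^{-2}/2$, then take $\tau_m$ small by Theorem~\ref{th:exact}, and then $J_m$
large by Theorem~\ref{th:mc}. Since $J_m\tau_m^2\ge1$ for all $m$, the rate
conditions hold. The last sentence of the proposition follows from the choice of
$J_m$.

At a special iteration the step is $a_mD_m=T_1+T_2$, where
$T_n=\rho\,\tilde v_n^{-1}(\tilde\mu_n-\tilde\mu_{n-1})$. Let
$M_n=\max_j|U^P_{n,j}-\tilde\mu_{n-1}|$. Then
$|\tilde\mu_n-\tilde\mu_{n-1}|\le M_n$ and $\tilde v_n\ge M_n^2/J$, so
$|T_n|\le\rho J/M_n$. The probability that two initial particles lie within
$k\rho$ of each other is at most $J^2k\rho=J^{5/2}k^{-2}$. This is summable in
$k$, so almost surely no such pair occurs once $k$ is large. From then on, if
the prediction particles at time $n$ have at least two distinct initial
ancestors, then $M_n\ge(k-8)\rho/2\ge k\rho/4$, and so $|T_n|\le4J/k\to0$.

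This covers $T_1$. It also covers $T_2$ unless the first resampling
\emph{collapses}, that is, selects the same index $J$ times. After a collapse we
have $\rho\le|U^P_{2,j}-\tilde\mu_1|\le2\rho$ for all $j$, so
$\rho^2\le\tilde v_2\le8\rho^2$ and $|T_2|\le2$. If the second resampling
collapses as well, then $|\tilde\mu_2-\tilde\mu_1|\ge\rho$ and $|T_2|\ge1/8$.

Some index always has selection probability at least $1/J$. Given the past, a
double collapse therefore has probability at least $J^{-2J}\ge1/k$. By L\'evy's
conditional Borel--Cantelli lemma, it occurs infinitely often almost surely.
Hence $\limsup_m|\hat\theta_{m+1}-\hat\theta_m|\ge1/8$, and the iterates do not
converge.

It remains to verify (B2). Let $e_m=\max(|\hat\theta_m|-1,0)$. Almost surely,
for all large $m$, we have $e_{m+1}\le e_m+3$ at special iterations and, by
\eqref{eq:ordinary}, $e_{m+1}\le(1-a_m)e_m$ at the others. The sum of the $a_m$
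between consecutive special iterations tends to $4$, so eventually $e_m$ is at
least halved between them. Thus $\limsup_m|\hat\theta_m|\le7$, and (B2) holds
with the compact set $[-8,8]$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Capp\'e, O., Moulines, E.} and \textsc{Ryd\'en, T.} (2005).
\emph{Inference in Hidden Markov Models}. Springer, New York.

\textsc{Chen, Y., Gerber, M., Andrieu, C.} and \textsc{Douc, R.} (2024).
Self-organizing state-space models with artificial dynamics. arXiv:2409.08928.

\textsc{Cram\'er, H.} (1946). \emph{Mathematical Methods of Statistics}.
Princeton Univ. Press.

\textsc{Crisan, D.} and \textsc{Doucet, A.} (2002). A survey of convergence
results on particle filtering methods for practitioners. \emph{IEEE Trans.
Signal Process.} \textbf{50} 736--746.

\textsc{Del Moral, P.} and \textsc{Jacod, J.} (2001). Interacting particle
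filtering with discrete observations. In \emph{Sequential Monte Carlo Methods in
Practice} 43--75. Springer, New York.

\textsc{Douc, R., Garivier, A., Moulines, E.} and \textsc{Olsson, J.} (2011).
Sequential Monte Carlo smoothing for general state space hidden Markov models.
\emph{Ann. Appl. Probab.} \textbf{21} 2109--2145.

\textsc{Doucet, A., Jacob, P. E.} and \textsc{Rubenthaler, S.} (2015).
Derivative-free estimation of the score vector and observed information matrix
with application to state-space models. arXiv:1304.5768.

\textsc{Hoeffding, W.} (1963). Probability inequalities for sums of bounded
random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\textsc{Ionides, E. L., Bhadra, A., Atchad\'e, Y.} and \textsc{King, A.} (2011).
Iterated filtering. \emph{Ann. Statist.} \textbf{39} 1776--1802.
arXiv:0902.0347.

\textsc{Ionides, E. L., Bret\'o, C.} and \textsc{King, A. A.} (2006). Inference
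for nonlinear dynamical systems. \emph{Proc. Natl. Acad. Sci. USA} \textbf{103}
18438--18443.

\textsc{Ionides, E. L., Nguyen, D., Atchad\'e, Y., Stoev, S.} and
\textsc{King, A. A.} (2015). Inference for dynamic and latent variable models
via iterated, perturbed Bayes maps. \emph{Proc. Natl. Acad. Sci. USA}
\textbf{112} 719--724.

\textsc{Jasra, A., Maama, M.} and \textsc{Ombao, H.} (2023). Antithetic
multilevel particle filters. arXiv:2301.12371.

\textsc{King, A. A., Ionides, E. L., Pascual, M.} and \textsc{Bouma, M. J.}
(2008). Inapparent infections and cholera dynamics. \emph{Nature} \textbf{454}
877--880.

\textsc{Kushner, H. J.} and \textsc{Clark, D. S.} (1978). \emph{Stochastic
Approximation Methods for Constrained and Unconstrained Systems}. Springer, New
York.

\textsc{Nguyen, D.} (2018). Accelerate iterated filtering. arXiv:1802.08613.

\textsc{Nguyen, D.} and \textsc{Ionides, E. L.} (2017). A second-order iterated
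smoothing algorithm. \emph{Stat. Comput.} \textbf{27} 1677--1692.

\textsc{Rudelson, M.} and \textsc{Vershynin, R.} (2009). Smallest singular value
of a random rectangular matrix. \emph{Comm. Pure Appl. Math.} \textbf{62}
1707--1739.

\endgroup
\end{document}
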